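\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{xspace}

\newcommand{\NE}{\textsc{ne}\xspace}
\newcommand{\PoA}{\text{PoA}\xspace}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Constant Price of Anarchy for $\alpha>n(1+\epsilon)$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider the Network Creation Game of Fabrikant et al., in which $n$ players pay $\alpha$ for each link they buy and try to be close to one another. \`Alvarez and Messegu\'e proved that for $\alpha>n(1+\epsilon)$ every Nash equilibrium of large enough diameter is a tree, and hence that the price of anarchy is constant.

We give a short proof of this theorem from three elementary lemmas. It shows that for any $\alpha>n$ a non-tree equilibrium has diameter less than $3^{16+\sqrt{2\log_3\gamma}}$, where $\gamma=\alpha/(\alpha-n)$. It also recovers their later result that, for $\alpha>n(1+\epsilon)$, the biconnected components of an equilibrium have bounded size.
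\end{abstract}

\section{Introduction}

This article is about the \emph{sum network creation game} \cite{Fe}, a model of a network built by selfish players. Each player buys links at price $\alpha$ and is also charged the sum of its distances to the others. We are interested in the shape of the \emph{Nash equilibria} (\NE) and in the \emph{price of anarchy} (\PoA), which compares the worst of them with an optimal network.

\medskip
\textbf{Related work: historical overview.} Two conjectures have guided the study of the game.

\textit{The Tree conjecture.} Fabrikant et al.\ \cite{Fe} showed that a tree equilibrium costs at most five times the optimum. In its present form, the Tree conjecture says that no other equilibria exist when $\alpha>n$. It has been confirmed for $\alpha>273n$ \cite{MS}, $\alpha>65n$ \cite{MMM}, $\alpha>17n$ \cite{AM17}, $\alpha>4n-13$ \cite{BL} and $\alpha>2n$ \cite{DV}. There are equilibria with cycles at $\alpha=n-3$ \cite{MMM}.

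\textit{The Constant \PoA conjecture.} Demaine et al.\ \cite{DHMZ} conjectured that the \PoA is bounded by an absolute constant. They proved a constant bound for $\alpha=O(n^{1-\delta})$ with $\delta>0$ fixed, and the bound $2^{O(\sqrt{\log n})}$ in general. \`Alvarez and Messegu\'e \cite{AM18} then settled the range $\alpha>n(1+\epsilon)$. Writing
\[
\gamma=\frac{\alpha}{\alpha-n},
\]
they showed that for $\alpha>n$ every non-tree \NE has diameter $O(\gamma^2\log\gamma)$. Their proof bounds the average degree of a biconnected component $H$ from both sides, using Ramsey's theorem and a forest of nested sets of nodes.

In \cite{AM19} the same authors gave a second proof, which is the simplest one we know and the closest to ours. It has four parts. The average degree of $H$ is bounded from above by rerouting paths through the so-called $A$ sets. The ball-growing method of \cite{DHMZ} is adapted to $H$, with weights on its nodes. The diameter of the network is compared with that of $H$. Finally, these estimates are set against a lower bound on the average degree.

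\medskip
\textbf{Our work.}

\textit{The results.} We prove that for $\alpha>n$ every non-tree \NE has diameter less than $3^{16+\sqrt{2\log_3\gamma}}$ (Theorem~\ref{thm:tree}), and deduce that the \PoA is constant for $\alpha>n(1+\epsilon)$ (Theorem~\ref{thm:poa}). This gives the main theorems of \cite{AM18} and \cite{AM19}. The dependence on $\gamma$ is better than in \cite{AM18}, but a bound of the same type can be extracted from the inequalities in \cite{AM19}. Our contribution is the proof.

The argument for $n<\alpha\le 4n$ is self-contained. For $\alpha>4n$, where the problem had already been solved, we quote Bil\`o and Lenzner \cite{BL}, as both earlier proofs do.

\textit{The technique.} Let $d$ be the diameter of the network. We show that one biconnected component has a number of nodes that is superpolynomial in $d$, while every biconnected component has $O(\gamma d^3)$ nodes. The idea of opposing ball growth to a polynomial count is taken from \cite{AM19}. The point here is that any polynomial will do, so that most of the earlier work can be dropped.

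(a) \emph{No $A$ sets and no rerouting.} We call an edge light if few paths of a BFS tree use it. When two light edges are sold, we do not look for detours. It is enough to know that the new diameter is at most $8d$.

(b) \emph{No average degree.} We pass from the number of extra edges to the number of nodes by counting leaves of the BFS tree. This wastes a factor $d$ and makes the study of paths of degree-two nodes unnecessary.

(c) \emph{No weights and no comparison of diameters.} We choose a central component, which is close to every node, and grow balls in the whole network. The growth follows from one double count.

The deviation that sells two links and buys one to a node of minimum distance sum comes from \cite{MS,MMM}. Ball growth is due to \cite{DHMZ}, and a version with a single new link appears in \cite{ADHL}. Both use a packing of disjoint balls, which our double count replaces.

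\medskip
\textbf{Structure of the document.} Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:lower} and~\ref{sec:upper} bound the size of a biconnected component from below and from above. Section~\ref{sec:main} compares the two bounds, and Section~\ref{sec:concl} comments on what remains open.

\section{Preliminaries}\label{sec:prelim}

\textbf{The model.} Let $V$ be a set of $n\ge2$ players, or nodes. Each $v\in V$ chooses a set $s_v\subseteq V\setminus\{v\}$ and buys an undirected edge to each of its members. In the resulting graph $G$, the cost of $v$ is $\alpha|s_v|+D(v)$, where $D(v)=\sum_{x\in V}\dist(v,x)$. The \emph{social cost} is the sum of the costs of all players. A \NE is a choice of strategies in which no player can lower its cost by changing only its own set. The \PoA is the largest social cost of a \NE divided by the minimum social cost.

The graph of a \NE is connected, and each edge is paid for by exactly one of its ends, the \emph{owner}. From now on $G$ is the graph of a \NE and $d$ is its diameter.

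\smallskip
\textbf{Graphs.} We write $B_k(z)$ for the set of nodes at distance at most $k$ from $z$ in $G$. A \emph{block}, or biconnected component, is a maximal connected subgraph with no cut vertex of its own. A bridge with its two ends counts as a block, so every edge lies in one. We use the following standard facts about a block $H$, whose number of nodes is denoted by $n_H$.
\begin{itemize}
\item $H-v$ is connected for every $v\in V(H)$. If $n_H\ge3$, then $H$ has minimum degree at least two.
\item A path of $G$ with both ends in $H$ lies in $H$. Consequently each component of $G-V(H)$ is adjacent to exactly one node of $H$.
\end{itemize}

\textbf{Known results.} The next two statements are needed only for $\alpha>4n$.

\smallskip\noindent
\textbf{Theorem A} (Bil\`o and Lenzner \cite{BL}). \emph{If $\alpha>4n-13$, then every \NE is a tree.}

\smallskip\noindent
\textbf{Theorem B} (Fabrikant et al.\ \cite{Fe}). \emph{The social cost of a \NE that is a tree is at most $5$ times the minimum.}

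\section{A Lower Bound for the Size of $H$}\label{sec:lower}

In this section $\alpha\le4n$, and the only deviation we consider is buying one extra link. Let $g(z,y)$ be the amount by which $D(z)$ decreases when $z$ buys a link to $y$, with $g(z,z)=0$. Since $G$ is a \NE,
\begin{equation}\label{eq:buy}
g(z,y)\le\alpha\le 4n .
\end{equation}
In particular, \emph{no link can bring its buyer more than $8$ units closer to each of $n/2$ or more nodes.}

We first choose the block, by the usual centroid argument.

\begin{lemma}\label{lem:central}
There is a block $H$ such that every node of $G$ is within distance $9$ of $V(H)$.
\end{lemma}

\begin{proof}
Choose $H$ so that the largest component of $G-V(H)$ is as small as possible (if $G$ is a block, take $H=G$). Let $z\notin V(H)$, let $Z$ be the component of $G-V(H)$ containing $z$, and let $a$ be the node of $H$ adjacent to $Z$. Then $Z$ is a component of $G-a$.

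Suppose that $|Z|>n/2$, and let $H'$ be a block containing an edge from $a$ to $Z$. Each component of $G-V(H')$ is either a proper subset of $Z$ or disjoint from $Z$. In both cases it is smaller than $Z$, contrary to the choice of $H$.

Hence at least $n/2$ nodes lie outside $Z$. A link from $z$ to $a$ brings $z$ closer to each of them by $\dist(z,a)-1$, so $\dist(z,a)\le9$. \qed
\end{proof}

Fix this block $H$ and define
\[
b(k)=\min_{z\in V}|B_k(z)\cap V(H)| .
\]
Lemma~\ref{lem:central} says that $b(9)\ge1$.

\begin{lemma}\label{lem:growth}
If $k$ is an integer with $9\le k\le d/10$, then $b(3k)\ge\frac{k}{9}\,b(k)$.
\end{lemma}

\begin{proof}
Fix $z\in V$ and call a node \emph{far} if its distance from $z$ is at least $2k$. Some node $u$ has $\dist(u,z)\ge d/2\ge5k$. A link from $u$ to $z$ would lower the distance from $u$ to any node that is not far from more than $3k$ to at most $2k$. Since $k>8$, there are fewer than $n/2$ such nodes. So at least $n/2$ nodes are far.

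Let $Y=B_{3k}(z)\cap V(H)$. Given a far node $x$, let $p$ be the node at distance $2k$ from $z$ on a shortest path from $z$ to $x$. At least $b(k)$ nodes $y$ of $H$ lie in $B_k(p)$. Each of them belongs to $Y$, and a link from $z$ to $y$ brings $z$ closer to $x$ by at least $2k-(1+k)=k-1$. Summing over the far nodes and using \eqref{eq:buy},
\[
\frac n2\,b(k)\,(k-1)\;\le\;\sum_{y\in Y}g(z,y)\;\le\;4n\,|Y| .
\]
Thus $|Y|\ge\frac{k-1}{8}\,b(k)\ge\frac k9\,b(k)$ for every $z$. \qed
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\alpha\le4n$. If $t\ge0$ is an integer and $d\ge90\cdot3^t$, then $G$ has a block with $n_H\ge3^{t(t+1)/2}$.
\end{proposition}

\begin{proof}
Start from $b(9)\ge1$ and apply Lemma~\ref{lem:growth} with $k=9\cdot3^i$ for $i=0,\dots,t$. This gives $n_H\ge b(9\cdot3^{t+1})\ge3^{0+1+\dots+t}$. \qed
\end{proof}

\section{An Upper Bound for the Size of $H$}\label{sec:upper}

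In this section $\alpha>n$ and $H$ is any block. Let $r$ minimise $D$ over $V(H)$, let $T$ be a BFS tree of $G$ rooted at $r$, and for $x\in V$ let $P_x$ be the path from $r$ to $x$ in $T$. Put
\[
\tau=\frac{\alpha-n}{16d}>0 .
\]
Call an edge \emph{light} if it lies on fewer than $\tau$ of the $n$ paths $P_x$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:light}
The root $r$ owns at most two light edges of $H$, and every other node owns at most one.
\end{lemma}

\begin{proof}
Suppose that a node $v$ owns more. Let $v$ sell two light edges $e_1,e_2$ of $H$ and, if $v\ne r$, buy a link to $r$. This saves at least $\alpha$ on links. Let $G'$ be the new graph.

The graph $H-v$ is connected and untouched, and $v$ has a neighbour in it in $G'$: this is $r$ if $v\neq r$, and the end of a third light edge if $v=r$. So $G'$ is connected. Moreover, $G'$ contains the spanning forest $T-e_1-e_2$, which has at most three trees, each of diameter at most $2d$. Therefore $G'$ has diameter at most $3\cdot 2d+2\le8d$.

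If $P_x$ avoids $e_1$ and $e_2$, then the distance from $v$ to $x$ in $G'$ is at most $1+\dist(r,x)$. There are fewer than $2\tau$ other nodes, and each is within $8d$ of $v$. So the new distance sum of $v$ is less than
\[
n+D(r)+16d\tau=\alpha+D(r)\le\alpha+D(v).
\]
The deviation strictly lowers the cost of $v$, a contradiction. \qed
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\alpha>n$. Every block of $G$ satisfies $n_H\le37\gamma d^3$.
\end{proposition}

\begin{proof}
We may assume that $n_H\ge3$. The paths $P_x$ have total length at most $nd$, so there are at most $nd/\tau\le16\gamma d^2$ heavy edges. By Lemma~\ref{lem:light}, $H$ has at most $n_H+1$ light edges. Since $P_x$ lies in $H$ whenever $x\in V(H)$, the graph $T\cap H$ is a spanning tree of $H$. It has $n_H-1$ edges, so the number $m$ of edges of $H$ outside $T$ satisfies
\[
m\le2+16\gamma d^2\le18\gamma d^2 .
\]
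Every leaf of $T\cap H$ has degree at least two in $H$, so it is an end of one of these $m$ edges. Thus there are at most $2m$ leaves. The paths from $r$ to the leaves cover $V(H)$ and have length at most $d$, which gives $n_H\le1+2md\le37\gamma d^3$. \qed
\end{proof}

\section{Constant \PoA for $\alpha>n(1+\epsilon)$}\label{sec:main}

It remains to compare the two bounds. Define
\[
\Delta(\gamma)=3^{16+\sqrt{2\log_3\gamma}} .
\]

\begin{proposition}\label{prop:diam}
If $n<\alpha\le4n$, then every \NE has diameter $d<\Delta(\gamma)$.
\end{proposition}

\begin{proof}
We may assume that $d\ge90$. Let $t\ge 0$ be the integer with $90\cdot3^t\le d<270\cdot3^t$. By Propositions~\ref{prop:lower} and~\ref{prop:upper},
\[
3^{t(t+1)/2}\le37\gamma d^3<37\cdot270^3\cdot3^{3t}\gamma<3^{19+3t}\gamma .
\]
With $s=\sqrt{2\log_3\gamma}$, this reads $t(t-5)<38+s^2$. Hence $t<10+s$, because $(10+s)(5+s)\ge50+s^2$. So $d<3^{6+t}<3^{16+s}$. \qed
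\end{proof}

Proposition~\ref{prop:diam} and Theorem~A give the structural theorem.

\begin{theorem}\label{thm:tree}
For $\alpha>n$, every \NE of diameter at least $\Delta(\gamma)$ is a tree.
\end{theorem}

Since $\sqrt{2L}\le1+L/2$ for $L\ge0$, we have $\Delta(\gamma)\le3^{17}\sqrt\gamma$. Non-tree equilibria require $\alpha\le4n$, that is, $\gamma\ge4/3$, so the bound $O(\gamma^2\log\gamma)$ of \cite{AM18} follows. If $\alpha>n(1+\epsilon)$, then $\gamma<1+1/\epsilon$, and Theorem~\ref{thm:tree} and Proposition~\ref{prop:upper} yield the following.

\begin{corollary}\label{cor:eps}
Let $\epsilon>0$, $\alpha>n(1+\epsilon)$ and $D_\epsilon=\Delta(1+1/\epsilon)$. Every non-tree \NE has diameter less than $D_\epsilon$, and each of its blocks has at most $37(1+1/\epsilon)D_\epsilon^3$ nodes.
\end{corollary}

The step from the diameter to the social cost is well known \cite{DHMZ}. We include it for completeness.

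\begin{theorem}\label{thm:poa}
For every $\epsilon>0$ and $\alpha>n(1+\epsilon)$, the \PoA is at most the constant $D_\epsilon$.
\end{theorem}

\begin{proof}
If $\alpha>4n$, the \PoA is at most $5$ by Theorems~A and~B. Otherwise let $G$ be a \NE, so that $d<D_\epsilon$ by Proposition~\ref{prop:diam}. Take a BFS tree $T$ rooted at a node $r$ minimising $D$ over $V$. All edges at $r$ are in $T$. A node $v\neq r$ owning two edges outside $T$ would gain by replacing them with a link to $r$, since its distance sum would then be at most $n+D(r)<\alpha+D(v)$.

So $G$ has at most $2(n-1)$ edges, and its social cost is at most $2\alpha(n-1)+dn(n-1)$. Any connected network costs at least $\alpha(n-1)+n(n-1)$. The ratio is at most $\max(2,d)\le D_\epsilon$. \qed
\end{proof}

\section{Conclusions}\label{sec:concl}

The two sides of the proof are independent. The lower bound uses only $\alpha\le4n$ and the purchase of one link. The upper bound uses only $\alpha>n$ and the sale of two links. We have made no attempt to optimise the constants.

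The gap $\alpha-n$ enters only through the threshold $\tau$, where it pays for the few nodes whose paths are destroyed. When $\alpha-n=o(n)$, our bound on the diameter is no longer constant. So the argument does not decide whether a single constant bounds the diameter of non-tree equilibria for all $\alpha>n$, which is the weaker tree conjecture of \cite{AM18}. It does show that a bound $n_H\le d^{O(1)}$, uniform over $n<\alpha\le4n$, would be enough.

\end{document}
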